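\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,mathtools,enumitem,hyperref}
\setlist[enumerate,1]{label=\textup{(\arabic*)}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand*{\Cst}{\textup C^*}
\newcommand*{\Bound}{\mathbb B}
\newcommand*{\Comp}{\mathbb K}
\newcommand*{\Her}{\mathbb H}
\newcommand*{\Ex}{\mathbb E}
\newcommand*{\Hils}{\mathcal H}
\newcommand*{\defeq}{\mathrel{\vcentcolon=}}
\newcommand*{\ketbra}[2]{\lvert#1\rangle\langle#2\rvert}
\DeclareMathOperator{\RE}{Re}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}
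\DeclarePairedDelimiterX{\braket}[2]{\langle}{\rangle}{#1\,\delimsize\vert\,\mathopen{}#2}

\begin{document}
\title{Self-injective \(\Cst\)-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We determine which separable \(\Cst\)-algebras are injective left Banach modules over themselves, in the sense of Helemskii's relative homology theory. They are the finite direct sums of matrix algebras and simple, unital \(\Cst\)-algebras without tracial states. Algebras of the latter kind are injective even if they are not separable. It follows that a closed left ideal in a Cuntz algebra is a complemented Banach subspace only if it is generated by a projection.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Injective modules are those that may replace the scalars in the Hahn--Banach Theorem. For a \(\Cst\)-algebra~\(A\), the first module to test is \(A\) itself, and the outcome depends on which extension problems are admitted. Hamana~\cite{Hamana} showed that a unital \(\Cst\)-algebra allows norm-preserving extensions of all left module maps into it if and only if it is a commutative \(\textup{AW}^*\)-algebra. Nemesh~\cite{Nemesh:Thesis} studied extensions that are merely bounded, and found that \(A\) still cannot contain arbitrarily large matrix algebras. For completely bounded maps between operator modules, Frank and Paulsen~\cite{Frank-Paulsen} proved that one gets exactly the injective \(\Cst\)-algebras. None of these classes contains a separable algebra of infinite dimension.

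The homology theory of Banach algebras rests on a different notion (see~\cite{Helemskii}). There module maps are only extended from submodules that are complemented as Banach spaces. This is the injectivity that governs the groups \(\operatorname{Ext}_A^n\) and bounded Hochschild cohomology. We call~\(A\) \emph{self-injective} if it is an injective left Banach \(A\)-module in this sense. The Banach space geometry of~\(A\) is now no obvious obstacle, and the problem to describe the self-injective \(\Cst\)-algebras has remained open. The closest result that we know is Nemesh's theorem for commutative algebras~\cite{Nemesh:Note}: if \(\textup C_0(S)\) is self-injective, then \(S\) is the Stone--\v Cech compactification of \(S\setminus\{s\}\) for each non-isolated point~\(s\). So a separable, commutative, self-injective \(\Cst\)-algebra has finite dimension. This article solves the problem for all separable \(\Cst\)-algebras, and the answer is quite unlike the results above.

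The main step (Theorem~\ref{the:traceless}) says that every simple, unital \(\Cst\)-algebra without tracial states is self-injective. This covers the Cuntz algebras, the Calkin algebra, and R\o rdam's simple algebra with a finite and an infinite projection~\cite{Rordam}. More precisely, we project the space of all bounded linear maps \(A\to A\) onto the right multiplication operators by a contractive bimodule map. Christensen and Sinclair~\cite{Christensen-Sinclair} built a projection of this kind for completely bounded maps on a von Neumann algebra. Our maps need not be completely bounded, and \(A\) need not have a weak\(^*\) topology in which averages converge. We first construct many projections with values in~\(\Bound(\Hils)\), for an irreducible representation on~\(\Hils\). Then we show that one of them takes values in \(A+\Comp(\Hils)\). The reason is that a defect can be reproduced in smaller and smaller hereditary subalgebras, in such a way that the copies add up like orthogonal vectors.

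The classification (Theorem~\ref{the:separable}) adds that there are no further separable examples, apart from matrix algebras and finite direct sums. A single obstruction rules out both non-unital ideals and traces on simple algebras of infinite dimension. Thus \(\mathcal O_2\) is self-injective, whereas the CAR algebra and the reduced \(\Cst\)-algebras of free groups are not. We assume neither nuclearity nor any approximation property.

These results also have consequences that do not mention injectivity. A closed two-sided ideal in a separable, nuclear \(\Cst\)-algebra is a complemented Banach subspace by the Choi--Effros Lifting Theorem~\cite{Choi-Effros}. For left ideals in~\(\mathcal O_2\), this holds only in the trivial case. In particular, the element provided by Kadison's Transitivity Theorem cannot depend in a bounded linear way on the target vector. Our projection also yields primitives for bounded Hochschild cocycles.

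We proceed in the following order. Section~\ref{sec:prelim} reformulates self-injectivity and collects some facts about pure states. Section~\ref{sec:obstruction} contains the obstruction. Section~\ref{sec:traceless}, which is independent of it, treats simple algebras without traces. The two parts are combined in Section~\ref{sec:separable}. Section~\ref{sec:applications} deals with left ideals and cohomology.

\section{Preliminaries on injective modules and pure states}
\label{sec:prelim}

The material in this section is standard. We refer to~\cite{Helemskii} for Banach modules and to \cite{Dixmier,Pedersen} for \(\Cst\)-algebras. Inner products are linear in the second variable.

\subsection{Injective modules and retractions}

\begin{definition}[\cite{Helemskii}]
  A closed submodule~\(X\) of a left Banach \(A\)-module~\(Y\) is \emph{admissible} if it is the range of a bounded linear projection on~\(Y\). A left Banach \(A\)-module~\(J\) is \emph{injective} if, for all such \(X\subseteq Y\), each bounded module map \(X\to J\) extends to a bounded module map \(Y\to J\).
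\end{definition}

Let \(\Bound(A)\) be the space of bounded linear maps \(A\to A\). For \(b\in A\), define \(R_b\in\Bound(A)\) by \(R_b(a)\defeq ab\).

\begin{definition}
  A \emph{retraction} for a unital \(\Cst\)-algebra~\(A\) is a bounded linear map \(P\colon\Bound(A)\to A\) with \(P(R_b)=b\) and \(P(TR_b)=bP(T)\) for all \(b\in A\), \(T\in\Bound(A)\). It is \emph{two-sided} if, in addition, \(P(R_bT)=P(T)b\).
\end{definition}

\begin{lemma}
  \label{lem:retraction}
  A non-zero \(\Cst\)-algebra is self-injective if and only if it is unital and has a retraction.
\end{lemma}

\begin{proof}
  Let \(A\) be self-injective. Its identity map extends to a module map~\(r\) from the unitisation to~\(A\). Then \(r(1)\) is a right unit and \(r(1)^*\) is a left unit, so \(A\) is unital. Make \(\Bound(A)\) a left module by \(b\cdot T\defeq TR_b\). The map \(b\mapsto R_b\) is an isometric module map, and \(T\mapsto R_{T(1)}\) is a projection onto its range. An extension of \(R_b\mapsto b\) is a retraction.

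  Conversely, let \(P\) be a retraction, \(Q\colon Y\to X\) a bounded projection onto a submodule, and \(g\colon X\to A\) a bounded module map. For \(y\in Y\), put \(T_y(a)\defeq g(Q(ay))\). Then \(T_{by}=T_yR_b\), and \(T_y=R_{g(y)}\) if \(y\in X\). So \(y\mapsto P(T_y)\) is a bounded module map extending~\(g\).
\end{proof}

\begin{lemma}
  \label{lem:sums}
  Matrix algebras have contractive two-sided retractions. The existence of a retraction, or of a contractive two-sided one, passes to direct summands and to finite direct sums.
\end{lemma}

\begin{proof}
  For a matrix algebra, take \(P(T)\defeq\int u^*T(u)\,\mathrm du\), with the Haar probability measure on the unitary group. Let \(A=\bigoplus_{i=1}^m A_i\) and let \(1_i\) be the unit of~\(A_i\). A retraction~\(P\) for~\(A\) gives the retraction \(T\mapsto 1_iP(TR_{1_i})\) for~\(A_i\). Retractions~\(P_i\) for all~\(A_i\) give the retraction \(T\mapsto\sum_i P_i(R_{1_i}T|_{A_i})\) for~\(A\).
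\end{proof}

\subsection{Pure states and hereditary subalgebras}

Let a unital \(\Cst\)-algebra~\(A\) act irreducibly on~\(\Hils\). The action extends to the bidual~\(A''\), and \(\Bound(\Hils)\) is a direct summand of~\(A''\). We always regard the rank-one operator \(\ketbra{\psi}{\xi}\) as an element of this summand. Functionals on~\(A\) are extended normally to~\(A''\). For \(T\in\Bound(A)\), we write \(T''\colon A''\to A''\) for its weak\(^*\) continuous extension.

Kadison's Transitivity Theorem says that an irreducible \(\Cst\)-algebra realises any operator on a given finite-dimensional subspace. Moreover, it contains a positive contraction that fixes a given vector. If it is unital, its unitaries act transitively on the unit sphere. Glimm's Lemma \cite[11.2.1]{Dixmier} says that a state on a unital \(\Cst\)-algebra \(B\subseteq\Bound(\Hils)\) that vanishes on \(B\cap\Comp(\Hils)\) is a weak\(^*\) limit of vector states. A state on~\(\Bound(\Hils)\) is \emph{singular} if it vanishes on~\(\Comp(\Hils)\). In this case, the approximating vectors tend weakly to~\(0\). So they may be taken orthogonal to a given finite-dimensional subspace.

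\begin{lemma}[Excision, {\cite[Proposition~2.2]{AAP}}]
  \label{lem:excision}
  Let \(\omega\) be a pure state on~\(A\) and \(g\in A\) a positive contraction with \(\omega(g)=1\). Let \(L\) be the left kernel of~\(\omega\) and \((u_\lambda)\) an increasing approximate unit for \(L\cap L^*\). The positive contractions \(g_\lambda\defeq g(1-u_\lambda)g\) satisfy \(\omega(g_\lambda)=1\) and decrease to the support projection of~\(\omega\) in~\(A''\). For all \(y\in A\),
  \[
    \lim{}\norm{g_\lambda yg_\lambda-\omega(y)g_\lambda^2}=0.
  \]
\end{lemma}

Let \(\Her(D)\) be the set of non-zero hereditary \(\Cst\)-subalgebras of a \(\Cst\)-algebra~\(D\). For \(D\in\Her(A)\), let \(DA\) be the closed right ideal generated by~\(D\) and let \(\Hils_D\defeq\overline{D\Hils}\).

\begin{lemma}
  \label{lem:localise}
  Let \(A\subseteq\Bound(\Hils)\) be irreducible, simple, unital and of infinite dimension. Let \(D\in\Her(A)\). Then \(\Hils_D\) has infinite dimension. Let \(\psi\in\Hils_D\) be a unit vector.
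  \begin{enumerate}
  \item \label{lem:localise1}%
    There is a net of positive contractions \(e_\lambda\in D\) and subalgebras \(D_\lambda\in\Her(D)\) with the following properties: \(\psi\in\Hils_{D_\lambda}\); \(e_\lambda d=d\) for \(d\in D_\lambda\); \(e_\lambda\to\ketbra{\psi}{\psi}\) strongly in~\(A''\); and \(\norm{e_\lambda ye_\lambda-\braket{\psi}{y\psi}e_\lambda^2}\to0\) for \(y\in A\).
  \item \label{lem:localise2}%
    Let \(F\subseteq A\) be finite, \(\Hils_1\subseteq\Hils\) a finite-dimensional subspace, and \(\varepsilon>0\). There is \(D'\in\Her(D)\) with \(\Hils_{D'}\perp\Hils_1\) and
    \[
      \abs[\big]{\braket{\psi'}{y\psi'}-\norm{\psi'}^2\braket{\psi}{y\psi}}\le\varepsilon\norm{\psi'}^2
      \qquad\text{for all }y\in F,\ \psi'\in\Hils_{D'}.
    \]
  \end{enumerate}
\end{lemma}

\begin{proof}
  The first claim holds because \(A\cap\Comp(\Hils)=0\). Since \(D\) acts irreducibly on~\(\Hils_D\), it contains a positive contraction~\(g\) fixing~\(\psi\). Let \(g_\lambda\in D\) be as in Lemma~\ref{lem:excision}. For \(0<t<1\), the element \(\min(1,g_\lambda/t)\) is within \(1-t\) of~\(g_\lambda\). It acts as a unit on the hereditary subalgebra generated by \((g_\lambda-t)_+\). Letting \(t\to1\) as well gives the net in~\ref{lem:localise1}. As \(e_\lambda\) fixes \(\Hils_{D_\lambda}\) pointwise, the estimate in~\ref{lem:localise2} holds on \(\Hils_{D_\lambda}\) for large~\(\lambda\). Transitivity gives a non-zero \(d\in D_\lambda\) that annihilates the projection of~\(\Hils_1\) to~\(\Hils_{D_\lambda}\). Let \(D'\) be the hereditary subalgebra generated by~\(d^*d\).
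\end{proof}

\section{When there is no retraction}
\label{sec:obstruction}

In this section, \(A\) is separable and unital. We look for a copy of~\(\ell^\infty\) in~\(\Bound(A)\) on whose unit vectors no retraction can be small. Dales and Polyakov~\cite{Dales-Polyakov} use the position of \(c_0\) in~\(\ell^\infty\) for a similar purpose.

Let \(\rho\) be a state on~\(A\) with GNS space~\(\Hils_\rho\) and cyclic vector~\(\eta\). The seminorm
\[
  \abs{y}_\rho\defeq\sup{}\{\norm{ya\eta}: a\in A,\ \norm a\le1\}
\]
satisfies \(\abs{y_1yy_2}_\rho\le\norm{y_1}\,\abs y_\rho\,\norm{y_2}\) for \(y,y_1,y_2\in A\).

\begin{definition}
  A pure state~\(\omega\) on~\(A\) is \emph{\(\rho\)-negligible} if, for each \(\varepsilon>0\), there is a positive contraction \(g\in A\) with \(\omega(g)=1\) and \(\abs g_\rho\le\varepsilon\).
\end{definition}

\begin{proposition}
  \label{pro:obstruction}
  If some state~\(\rho\) on~\(A\) is a weak\(^*\) limit of \(\rho\)-negligible pure states, then \(A\) has no retraction.
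\end{proposition}

The proof controls a sum of positive elements through its resolvent, as in the barrier method of Batson, Spielman and Srivastava~\cite{BSS}.

\begin{proof}
  Let \(C\subseteq A^+\) be relatively compact and \(\varepsilon>0\). Apply Lemma~\ref{lem:excision} to a \(\rho\)-negligible pure state that is close to~\(\rho\) on~\(C\). This gives \(h\in A^+\) with
  \begin{equation}
    \label{eq:choose_h}
    \norm h=1,\qquad \abs h_\rho\le\varepsilon,\qquad
    \norm{hyh}\le\rho(y)+\varepsilon\quad\text{for all }y\in C.
  \end{equation}
  Let \((b_k)_{k\ge1}\) be dense in~\(A\). We construct bounded finite-rank maps \(L_n\colon\Hils_\rho\to A\) with \(L_n(\eta)=1\) and positive elements \(h_n\in A\) of norm~\(1\) such that
  \begin{equation}
    \label{eq:hn}
    \abs{h_n}_\rho\le8^{-n},\qquad
    \norm{L_n(v)h_n}\le2\norm v,\qquad
    \norm{(b_k-L_n(b_k\eta))h_n}\le8^{-n/2}
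  \end{equation}
  for \(v\in\Hils_\rho\) and \(k\le n\). For a contraction \(a\in A\), put
  \[
    S_n(a)\defeq\sum_{k=1}^nL_k(a\eta)h_k^2L_k(a\eta)^*,\qquad
    G_n(a)\defeq(12-S_n(a))^{-1}.
  \]
  We also arrange that, for all contractions~\(a\),
  \begin{equation}
    \label{eq:barrier}
    12-S_n(a)\ge12\cdot2^{-n},\qquad
    \abs{G_n(a)}_\rho\le(2-2^{-n})/12.
  \end{equation}

  For \(n=0\), \eqref{eq:barrier} is trivial. Assume that \(n-1\) steps are done. The set of all \(G_{n-1}(a)\) is relatively compact, by~\eqref{eq:barrier} and because the maps~\(L_k\) have finite rank. The projections onto those finite-dimensional subspaces of~\(A\eta\) that contain \(\eta,b_1\eta,\dotsc,b_n\eta\) form an approximate unit for~\(\Comp(\Hils_\rho)\). Its convex hull contains a quasicentral approximate unit (see \cite[Theorem~1]{Arveson}). So it contains an operator~\(Q\) with \(\norm{[Q,G_{n-1}(a)]}\le1/12\) for all contractions~\(a\). Compose~\(Q\) with a linear lifting of its range to~\(A\) that sends \(\eta\) to~\(1\). This gives~\(L_n\) with \(L_n(v)\eta=Qv\) and \(L_n(\eta)=1\). We estimate
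  \[
    \rho\bigl(L_n(a\eta)^*G_{n-1}(a)L_n(a\eta)\bigr)
    \le\norm{G_{n-1}(a)Qa\eta}
    \le\abs{G_{n-1}(a)}_\rho+\tfrac1{12}\le\tfrac14.
  \]
  Let \(C\) consist of the elements \(L_n(a\eta)^*G_{n-1}(a)L_n(a\eta)\) for \(\norm a\le1\), \(\abs{L_n(v)}^2\) for \(\norm v\le1\), and \(\abs{b_k-L_n(b_k\eta)}^2\) for \(k\le n\). Choose~\(h_n\) as in~\eqref{eq:choose_h} with \(\varepsilon=8^{-n}\norm{L_n}^{-2}\le8^{-n}\). Then~\eqref{eq:hn} holds. The element \(X\defeq L_n(a\eta)h_n\) satisfies \(\norm{X^*G_{n-1}(a)X}\le1/2\). Equivalently, \(XX^*\le(12-S_{n-1}(a))/2\). This gives the first half of~\eqref{eq:barrier}. The second half follows from
  \[
    \abs{G_n(a)-G_{n-1}(a)}_\rho
    =\abs{G_n(a)XX^*G_{n-1}(a)}_\rho
    \le\frac{4^n}{144}\norm{L_n}^2\abs{h_n}_\rho\le\frac{2^{-n}}{12}.
  \]
  This completes the construction.

  For \(\lambda\in\ell^\infty\) and \(a\in A\), put
  \[
    T_\lambda(a)\defeq\sum_{n=1}^\infty\lambda_n\bigl(a-L_n(a\eta)\bigr)h_n^2.
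  \]
  We have \(S_n(a)\le12\) for contractions~\(a\) and, in particular, \(\sum_{k\le n}h_k^2=S_n(1)\le12\). So the Cauchy--Schwarz inequality bounds the partial sums by \(24\norm\lambda_\infty\norm a\). The series converges absolutely for \(a=b_k\) by~\eqref{eq:hn}. Hence it converges in norm for all~\(a\), and \(\lambda\mapsto T_\lambda\) is a bounded linear map \(\ell^\infty\to\Bound(A)\).

  Suppose that \(P\) is a retraction. Grothendieck~\cite{Grothendieck:CK} proved that a bounded linear map from~\(\ell^\infty\) to a separable Banach space is weakly compact, and that it sends weakly null sequences to norm null sequences. So \(P(T_{\delta_n})\to0\) for the unit vectors \(\delta_n\in\ell^\infty\). The map \(R_{h_n^3}-T_{\delta_n}R_{h_n}\) sends~\(a\) to \(L_n(ah_n\eta)h_n^2\). Its norm is at most \(2\cdot8^{-n}\) by~\eqref{eq:hn}. Applying~\(P\) gives \(h_n^3-h_nP(T_{\delta_n})\to0\). This contradicts \(\norm{h_n^3}=1\).
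\end{proof}

\begin{corollary}
  \label{cor:obstruction}
  A separable, unital \(\Cst\)-algebra~\(A\) has no retraction in each of the following cases:
  \begin{enumerate}
  \item \(A\) has a non-zero closed two-sided ideal without a unit;
  \item \(A\) is simple, has infinite dimension, and has a tracial state.
  \end{enumerate}
\end{corollary}

\begin{proof}
  Let \(I\) be an ideal as in~(1) and let \(k\in I\) be strictly positive. Then \(0\) is not isolated in the spectrum of~\(k\). So there are pure states~\(\omega_n\) on~\(A\) with \(0<\omega_n(k)\to0\). A weak\(^*\) cluster point~\(\rho\) vanishes on~\(I\). Hence \(\abs g_\rho=0\) for \(g\in I\). The ideal~\(I\) acts irreducibly in the GNS representation of~\(\omega_n\). Thus \(\omega_n\) is \(\rho\)-negligible by transitivity.

  In case~(2), let \(\rho\) be a tracial state. It is a weak\(^*\) limit of pure states by Glimm's Lemma. All irreducible representations of~\(A\) have infinite dimension. So the support projection of a pure state has infinitely many orthogonal, equivalent copies in~\(A''\), and \(\rho\) vanishes on it. The net in Lemma~\ref{lem:excision} therefore satisfies \(\abs{g_\lambda}_\rho^2\le\rho(g_\lambda^2)\to0\). Thus all pure states are \(\rho\)-negligible.
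\end{proof}

\section{Simple \texorpdfstring{\(\Cst\)}{C*}-algebras without traces}
\label{sec:traceless}

\begin{theorem}
  \label{the:traceless}
  Let \(A\) be a simple, unital \(\Cst\)-algebra without tracial states. Then \(A\) has a contractive two-sided retraction. In particular, \(A\) is self-injective.
\end{theorem}

We fix such an algebra, which need not be separable, and represent it irreducibly on~\(\Hils\). It has infinite dimension, so that \(A\cap\Comp(\Hils)=0\) and Lemma~\ref{lem:localise} applies. Each singular state~\(\varphi\) on~\(\Bound(\Hils)\) will give a map \(P_\varphi\colon\Bound(A)\to\Bound(\Hils)\) with the algebraic properties of a retraction. We must choose~\(\varphi\) so that the range lies in \(A+\Comp(\Hils)\). Compactness reduces this to a statement about one operator and one functional, namely, Proposition~\ref{pro:amplify}. We prove it by shrinking hereditary subalgebras, a technique familiar from Kishimoto's work on outer automorphisms~\cite{Kishimoto}.

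\subsection{Candidates for the retraction}

For \(T\in\Bound(A)\) and \(\xi,z\in\Hils\), define \(Y^T_{\xi,z}\in\Bound(\Hils)\) by
\[
  Y^T_{\xi,z}\psi\defeq T''(\ketbra\psi\xi)z.
\]
This operator depends sesquilinearly on \((\xi,z)\), and its norm is at most \(\norm T\norm\xi\norm z\). Let \(\Sigma\) be the weak\(^*\) compact, convex set of singular states on~\(\Bound(\Hils)\). For \(\varphi\in\Sigma\), define a linear contraction \(P_\varphi\colon\Bound(A)\to\Bound(\Hils)\) by
\[
  \braket{\xi}{P_\varphi(T)z}\defeq\varphi(Y^T_{\xi,z}).
\]
If \(b\in A\), then \(Y^{R_b}_{\xi,z}=\braket\xi{bz}\cdot1\), \(Y^{TR_b}_{\xi,z}=Y^T_{b^*\xi,z}\) and \(Y^{R_bT}_{\xi,z}=Y^T_{\xi,bz}\). Therefore,
\begin{equation}
  \label{eq:algebraic}
  P_\varphi(R_b)=b,\qquad P_\varphi(TR_b)=bP_\varphi(T),\qquad P_\varphi(R_bT)=P_\varphi(T)b.
\end{equation}

\begin{lemma}
  \label{lem:weak}
  For \(T\in\Bound(A)\), the affine map \(\Sigma\to\Bound(\Hils)\), \(\varphi\mapsto P_\varphi(T)\), is continuous for the weak topology of the Banach space~\(\Bound(\Hils)\).
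\end{lemma}

\begin{proof}
  The map is continuous for the weak operator topology. So it suffices to show that its range is relatively weakly compact. The vector states embed \(\Bound(\Hils)\) isomorphically into the bounded functions on the unit sphere of~\(\Hils\). A bounded set of functions is relatively weakly compact if and only if iterated limits along sequences of functions and of points agree whenever both exist \cite[Th\'eor\`eme~6]{Grothendieck:Compact}. Suppose, therefore, that there are \(x_i=P_{\varphi_i}(T)\) and unit vectors~\(z_j\) such that the two iterated limits of \(\braket{z_j}{x_iz_j}\) exist and differ.

  After passing to subsequences, \(z_j\) converges weakly to some~\(z\), and \(x_iz\) and \(x_i^*z\) converge weakly. Put \(y_j\defeq z_j-z\). The iterated limits agree for \(\braket z{x_iz}\), \(\braket z{x_iy_j}\) and \(\braket{y_j}{x_iz}\). So \(\braket{y_j}{x_iy_j}\) has iterated limits \(s\neq t\). The sequence \((y_j)\) is weakly null. Passing to a subsequence and changing it by a norm null sequence, we may assume that the vectors~\(y_j\) are orthogonal, with \(\norm{y_j}\le2\).

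  Fix~\(N\). Choosing indices alternately and renumbering, we make the matrix \(\braket{y_j}{x_iy_j}=\varphi_i(Y^T_{y_j,y_j})\), \(1\le i,j\le N\), as close as we like to the matrix~\(M_N\) with entries \(s\) for \(i\le j\) and \(t\) for \(i>j\). By Glimm's Lemma, there are orthonormal vectors \(\psi_1,\dotsc,\psi_N\) for which
  \[
    m_{ij}\defeq\braket{\psi_i}{T''(\ketbra{\psi_i}{y_j})y_j}
  \]
  is as close to~\(M_N\) as we like. Let \((u_{ij})\) be a contractive matrix, let \(\alpha,\beta\in\mathbb C^N\) be unit vectors, and let \(\sigma_i,\tau_j\) be independent uniform random signs. Then \(\sum_{i,j}\overline{\alpha_i}u_{ij}m_{ij}\beta_j\) is the expected value of
  \[
    \braket[\Big]{\sum_i\sigma_i\alpha_i\psi_i}{T''\Bigl(\sum_{i,j}\sigma_i\tau_ju_{ij}\ketbra{\psi_i}{y_j}\Bigr)\sum_j\tau_j\beta_jy_j}.
  \]
  So its modulus is at most \(4\norm T\). Hence the Schur multiplier norm of~\(M_N\) is at most \(4\norm T\) for all~\(N\). Since \(s\neq t\), the triangular truncations on the matrix algebras are uniformly bounded. But their norms grow like \(\log N\) (see~\cite{Kwapien-Pelczynski}).
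\end{proof}

\subsection{Bounded operators on small hereditary subalgebras}

We say that \(\varphi\in\Sigma\) is \emph{supported in} \(D\in\Her(A)\) if it is~\(1\) on the projection onto~\(\Hils_D\). Such states exist because \(\Hils_D\) has infinite dimension. The next two lemmas show that a bounded operator, viewed from a suitable hereditary subalgebra, behaves like a right multiplication on elements that are small for a fixed positive functional.

\begin{lemma}
  \label{lem:off_diagonal}
  Let \(T\in\Bound(A)\) be a contraction, \(\rho\) a state on~\(A\), \(D\in\Her(A)\), and \(\varepsilon>0\). There are \(D'\in\Her(D)\), \(0<\delta\le\varepsilon\), and a positive contraction \(c\in A\) with \(\rho(1-c^2)\le\varepsilon\), such that
  \[
    \norm{T(ac)^*\psi}\le\varepsilon
  \]
  for all unit vectors \(\psi\in\Hils_{D'}\) and all contractions \(a\in D'A\) with \(a^*\psi=0\) and \(\rho(ca^*ac)<\delta\).
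\end{lemma}

\begin{proof}
  Choose an integer \(N>\varepsilon^{-2}\) and put \(\delta\defeq\varepsilon/N\). Suppose that no pair \((D',c)\) works. We construct \(D=D_0\supseteq D_1\supseteq\dotsb\supseteq D_N\) in \(\Her(A)\) and \(b_k\in D_{k-1}A\) such that
  \[
    \sum_{l\le k}b_l^*b_l\le1,\qquad \rho(b_k^*b_k)<\delta,\qquad D_kb_k=0,
  \]
  and \(\norm{T(b_k)^*\psi}\ge\varepsilon\) for all unit vectors \(\psi\in\Hils_{D_k}\).

  In step~\(k\), let \(c\defeq(1-\sum_{l<k}b_l^*b_l)^{1/2}\). Then \(\rho(1-c^2)\le\varepsilon\). So some \(\psi\) and~\(a\) violate the conclusion for \((D_{k-1},c)\). Take \((e_\lambda,D_\lambda)\) for \(D_{k-1}\) and~\(\psi\) as in Lemma~\ref{lem:localise}. Since \(a^*\psi=0\), we have \(\norm{e_\lambda a}\to0\). Hence \(b_k\defeq(1-e_\lambda)ac\) satisfies \(\norm{T(b_k)^*\psi}>\varepsilon\) for some~\(\lambda\). Furthermore, \(b_k^*b_k\le ca^*ac\le c^2\) and \(D_\lambda b_k=0\). Lemma~\ref{lem:localise}.\ref{lem:localise2} for \(D_\lambda\), \(\psi\) and the element \(T(b_k)T(b_k)^*\) provides~\(D_k\).

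  If \(k<l\), then \(b_k^*b_l=0\) because \(b_l\in D_kA\). So \(\norm{\sum\sigma_kb_k}\le1\) for all signs~\(\sigma_k\). Let \(\psi\in\Hils_{D_N}\) be a unit vector. Averaging over the signs gives the contradiction
  \[
    1<N\varepsilon^2\le\sum_{k=1}^N\norm{T(b_k)^*\psi}^2
    =\Ex\norm[\Big]{T\Bigl(\sum_{k=1}^N\sigma_kb_k\Bigr)^*\psi}^2\le1.\qedhere
  \]
\end{proof}

\begin{lemma}
  \label{lem:dominated}
  In the situation of Lemma~\textup{\ref{lem:off_diagonal}}, let \(\varphi\in\Sigma\) be supported in~\(D'\). Put
  \[
    S\defeq TR_c,\qquad x\defeq P_\varphi(S)=cP_\varphi(T),\qquad
    \chi(a)\defeq ax-S(a)\in\Bound(\Hils),
  \]
  and \(\omega(y)\defeq\rho(y)+\rho(cyc)\) for \(y\in A\). If \(a\in D'A\) is a contraction with \(\omega(a^*a)<\delta\), then
  \begin{equation}
    \label{eq:dominated}
    \abs{\braket{\psi}{\chi(a)z}}\le3\varepsilon\norm\psi\norm z
    \qquad\text{for all }\psi\in\Hils_{D'},\ z\in\Hils.
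  \end{equation}
\end{lemma}

\begin{proof}
  We may assume that \(\psi\) and~\(z\) are unit vectors. First let \(b\in A''\) be a strong limit of contractions \(b_\mu\in D'A\), with \(\omega(b^*b)<\delta\). Let \(\psi_1\in\Hils_{D'}\) be a unit vector and \((e_\lambda)\) its net from Lemma~\ref{lem:localise}. Lemma~\ref{lem:off_diagonal} applies to \((1-e_\lambda)b_\mu\) and~\(\psi_1\) for large~\(\mu\). In the limit, we get
  \begin{equation}
    \label{eq:bidual}
    \abs[\big]{\braket[\big]{\psi_1}{S''\bigl((1-\ketbra{\psi_1}{\psi_1})b\bigr)z}}\le\varepsilon.
  \end{equation}
  Put \(\xi\defeq a^*\psi\) and \(Y\defeq Y^S_{\xi,z}\). Since \(\ketbra\psi\psi a=\ketbra\psi\xi\), the case \(b=a\), \(\psi_1=\psi\) says that
  \[
    \abs{\braket\psi{S(a)z}-\braket\psi{Y\psi}}\le\varepsilon.
  \]
  Next let \(\psi_1,\psi_2\in\Hils_{D'}\) be orthonormal and \(b\defeq\ketbra{\psi_2}\xi\). By transitivity, \(b=\ketbra{\psi_2}{\psi_2}u\) for a contraction \(u\in A\). So \(b\) is a strong limit of contractions in~\(D'A\). Also \(b^*b=a^*\ketbra\psi\psi a\le a^*a\). Thus~\eqref{eq:bidual} gives \(\abs{\braket{\psi_1}{Y\psi_2}}\le\varepsilon\).

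  Let \(\psi'\in\Hils_{D'}\) be a unit vector orthogonal to~\(\psi\), and put \(\psi_\pm\defeq(\psi\pm\psi')/\sqrt2\). Then
  \[
    \abs{\braket\psi{Y\psi}-\braket{\psi'}{Y\psi'}}
    =\abs{\braket{\psi_+}{Y\psi_-}+\braket{\psi_-}{Y\psi_+}}\le2\varepsilon.
  \]
  The state~\(\varphi\) is singular and supported in~\(D'\). So \(\varphi(Y)\) lies in the closed convex hull of these numbers \(\braket{\psi'}{Y\psi'}\). Since \(\varphi(Y)=\braket\xi{xz}=\braket\psi{axz}\), the claim follows.
\end{proof}

\subsection{Amplifying a defect}

The absence of traces enters the argument through the following lemma.

\begin{lemma}
  \label{lem:no_trace}
  Let \(\rho\) be a state on~\(A\), \(D\in\Her(A)\) and \(\varepsilon>0\). There is a contraction \(a\in DA\) with \(\rho(1-a^*a)\le\varepsilon\).
\end{lemma}

\begin{proof}
  Let \(q\in A''\) be the strong limit of an approximate unit~\((u_\nu)\) for~\(D\). Since \(A\) is simple and unital, \(1\) is Murray--von Neumann subequivalent to a direct sum~\(q^{\oplus m}\). So if \(p\in A''\) is a central projection and \(pq\) is finite, then \(p\) is finite. Then \(p=0\) because \(A\) has no tracial state. Thus \(q\) is properly infinite and \(q^{\oplus m}\sim q\). Hence there is an isometry \(v\in A''\) with \(qv=v\). Kaplansky's Density Theorem gives contractions \(a_\mu\in A\) that converge strongly to~\(v\). Take \(a=u_\nu a_\mu\) for large \(\nu\) and~\(\mu\).
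\end{proof}

\begin{proposition}
  \label{pro:amplify}
  Let \(T\in\Bound(A)\), let \(f\) be a bounded linear functional on~\(\Bound(\Hils)\) that vanishes on \(A+\Comp(\Hils)\), let \(D\in\Her(A)\), and let \(\gamma>0\). There is \(D'\in\Her(D)\) such that \(\abs{f(P_\varphi(T))}\le2\gamma\) for all \(\varphi\in\Sigma\) supported in~\(D'\).
\end{proposition}

\begin{proof}
  We may assume \(\norm T\le1\) and \(\norm f\le1\). Writing~\(f\) as a matrix coefficient of a representation of~\(\Bound(\Hils)\), we find a state~\(\rho\) on~\(A\) with
  \begin{equation}
    \label{eq:left_state}
    \abs{f(by)}\le\rho(bb^*)^{1/2}\norm y\qquad\text{for all }b\in A,\ y\in\Bound(\Hils).
  \end{equation}
  Choose an integer~\(n\) with \(\gamma\sqrt n>16\), and then \(\varepsilon>0\) with
  \begin{equation}
    \label{eq:epsilon}
    \sqrt{(n+3)\varepsilon}+(4n+1)\varepsilon\le\gamma/2,\qquad 16\varepsilon\sqrt n\le\gamma.
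  \end{equation}
  Lemma~\ref{lem:off_diagonal} gives \(D'\), \(\delta\) and~\(c\). Let \(\varphi\in\Sigma\) be supported in~\(D'\), and define \(S\), \(x\), \(\chi\) and~\(\omega\) as in Lemma~\ref{lem:dominated}. Since \((1-c)^2\le1-c^2\), \eqref{eq:left_state} implies \(\abs{f(P_\varphi(T))-f(x)}\le\sqrt\varepsilon\le\gamma\). So it suffices to prove \(\abs{f(x)}<\gamma\). Suppose not. After multiplying~\(f\) by a scalar of modulus~\(1\), we have \(f(x)\ge\gamma\). We are going to contradict the bound \(\norm\chi\le2\).

  On the summand \(\Bound(\Hils)\subseteq A''\), the functional~\(\omega\) is given by a trace class operator. So there is a finite-dimensional subspace \(\Hils_0\subseteq\Hils\) with
  \begin{equation}
    \label{eq:H0}
    \omega(\ketbra\xi\xi)<\delta\qquad\text{whenever }\xi\perp\Hils_0,\ \norm\xi\le1.
  \end{equation}
  A \emph{constraint} is a triple \((D_1,\Hils_1,F)\), where \(D_1\in\Her(D')\), \(\Hils_1\subseteq\Hils\) is a finite-dimensional subspace, and \(F\) is a finite set of pairs \((b,y)\in A\times A\) with \(\norm b\le1\). A \emph{test of level}~\(k\) for it is a random element \((a,\psi,\xi,z)\) of \(A\times\Hils^3\), taking finitely many values, such that:
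  \begin{enumerate}[label=\textup{(T\arabic*)}]
  \item \label{T1}%
    \(a\in D_1A\), \(\norm a\le1\) and \(\rho(1-a^*a)\le(k+1)\varepsilon\);
  \item \label{T2}%
    \(\psi\in\Hils_{D_1}\), \(a^*\psi\perp\Hils_0\) and \(\xi\perp\Hils_1\);
  \item \label{T3}%
    \(\Ex\norm\psi^2=1\), \(\Ex\norm\xi^2\le1\) and \(\Ex\norm z^2\le1\);
  \item \label{T4}%
    \(\abs{\Ex\braket\xi{(bx-y)z}-f(bx)}\le(4k+1)\varepsilon\) for all \((b,y)\in F\);
  \item \label{T5}%
    \(\RE\Ex\braket\psi{\chi(a)z}\ge\gamma\sqrt k/8\).
  \end{enumerate}
  We prove by induction on \(k\le n\) that every constraint has a test of level~\(k\). For \(k=n\), \ref{T3} and~\ref{T5} then give \(\norm\chi>2\), which is the desired contradiction.

  \emph{Level~\(0\).} Lemma~\ref{lem:no_trace} gives~\(a\). Let \(q\) be the projection onto~\(\Hils_1^\perp\). Then \(f(qy)=f(y)\) for all \(y\in\Bound(\Hils)\). By Goldstine's Theorem, \(f\) is a weak\(^*\) limit of convex combinations of functionals \(y\mapsto\braket\xi{yz}\) with \(\norm\xi,\norm z\le1\). This remains true if each~\(\xi\) is replaced by~\(q\xi\). Since \(f\) vanishes on~\(A\), one such convex combination gives a random pair \((\xi,z)\) with~\ref{T4}. Let \(\psi\) be a unit vector in~\(\Hils_{D_1}\) orthogonal to~\(a\Hils_0\), multiplied by an independent uniform random sign. Then the expectation in~\ref{T5} is~\(0\).

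  Now assume the claim for some \(k<n\), and fix a constraint \((D_1,\Hils_1,F)\). We shall superpose two tests of level~\(k\), the second of which depends on the outcome of the first.

  \emph{The first test.} Let \((a_1,\psi_1,\xi_1,z_1)\) be a test of level~\(k\) for the constraint \((D_1,\sum_{(b,y)\in F}b\Hils_0,F)\). The following choices are made separately for each of its values. Write \(\psi_1=r\psi_0\) with \(r\ge0\) and a unit vector \(\psi_0\in\Hils_{D_1}\) such that \(a_1^*\psi_0\perp\Hils_0\); this is also possible if \(r=0\). Transitivity gives \(u,w\in A\) with
  \[
    u\psi_0=z_1,\qquad w\psi_0=\xi_1,\qquad \norm u=\norm{z_1},\qquad \norm w=\norm{\xi_1}.
  \]
  The vectors \(a_1^*\psi_0\) and \(b^*w\psi_0\) for \((b,y)\in F\) are orthogonal to~\(\Hils_0\). By~\eqref{eq:H0}, the net in Lemma~\ref{lem:localise}.\ref{lem:localise1} for \(D_1\) and~\(\psi_0\) has a member \((e,D_e)\) with
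  \[
    \omega(a_1^*ea_1)<\delta,\qquad
    \omega(b^*wew^*b)<\delta\norm w^2\quad\text{for }(b,y)\in F.
  \]
  The second condition is omitted if \(w=0\). Put \(\tilde a\defeq(1-e)a_1\in D_1A\). Since \((1-e)^2\ge1-2e\), \(\rho\le\omega\) and \(\delta\le\varepsilon\),
  \begin{equation}
    \label{eq:tilde_a}
    \rho(1-\tilde a^*\tilde a)\le(k+3)\varepsilon.
  \end{equation}

  Let \(\psi'\in\Hils_{D_e}\) be a unit vector, for instance, \(\psi_0\). Then \(e\psi'=\psi'\) and \(\tilde a^*\psi'=0\). So
  \[
    \braket{\psi'}{\chi(\tilde a)u\psi'}=-\braket{\psi'}{S(\tilde a)u\psi'}.
  \]
  For \(\psi'=\psi_0\), this number is within \(3\varepsilon\norm{z_1}\) of \(\braket{\psi_0}{\chi(a_1)z_1}\), by~\eqref{eq:dominated} for~\(ea_1\). Similarly, \eqref{eq:dominated} for \(ew^*b/\norm w\) gives
  \[
    \abs[\big]{\braket{w\psi'}{(bx-y)u\psi'}-\braket{\psi'}{(S(ew^*b)-w^*y)u\psi'}}\le3\varepsilon\norm{\xi_1}\norm{z_1}
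  \]
  for \((b,y)\in F\); for \(w=0\), this is trivial. The elements \(S(\tilde a)u\) and \((S(ew^*b)-w^*y)u\) belong to~\(A\). We apply Lemma~\ref{lem:localise}.\ref{lem:localise2} to them and to \(D_e\), \(\psi_0\) and \(w^*\Hils_1\), with the tolerances \(\varepsilon\norm{z_1}\) and \(\varepsilon\norm{\xi_1}\norm{z_1}\), respectively. (If a tolerance vanishes, so do the corresponding elements.) We obtain \(D_2\in\Her(D_e)\) with \(w\Hils_{D_2}\perp\Hils_1\) such that, for all \(\psi'\in\Hils_{D_2}\) and \((b,y)\in F\),
  \begin{align}
    \label{eq:transport1}
    \abs[\big]{\braket{\psi'}{\chi(\tilde a)u\psi'}-\norm{\psi'}^2\braket{\psi_0}{\chi(a_1)z_1}}
    &\le4\varepsilon\norm{z_1}\norm{\psi'}^2,\\
    \label{eq:transport2}
    \abs[\big]{\braket{w\psi'}{(bx-y)u\psi'}-\norm{\psi'}^2\braket{\xi_1}{(bx-y)z_1}}
    &\le7\varepsilon\norm{\xi_1}\norm{z_1}\norm{\psi'}^2.
  \end{align}

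  \emph{The second test.} Conditionally on the value of the first test, let \((a_2,\psi_2,\xi_2,z_2)\) be a test of level~\(k\) for
  \[
    \bigl(D_2,\ \Hils_1+\tilde a^*\tilde a\Hils_0,\ F\cup\{(\tilde a^*\tilde a,\tilde a^*S(\tilde a))\}\bigr).
  \]
  Write~\(\Ex_2\) for the conditional expectation given the first test. By \eqref{eq:left_state} and~\eqref{eq:tilde_a}, \(f(\tilde a^*\tilde ax)\) is within \(\sqrt{(k+3)\varepsilon}\) of~\(f(x)\). So~\ref{T4} for the added pair and~\eqref{eq:epsilon} imply
  \begin{equation}
    \label{eq:gain}
    \RE\Ex_2\braket{\tilde a\xi_2}{\chi(\tilde a)z_2}\ge\gamma/2.
  \end{equation}
  This interaction between the two tests is what raises the level.

  \emph{The superposition.} Let \(\zeta\) be a uniformly distributed cube root of unity, independent of both tests. Put \(\alpha\defeq\sqrt{k/(k+1)}\), \(\beta\defeq1/\sqrt{k+1}\), and
  \begin{alignat*}{2}
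    a&\defeq(\tilde a+\bar\zeta a_2)/\sqrt2,&\qquad
    \psi&\defeq r(\alpha\psi_2+\beta\zeta\tilde a\xi_2),\\
    \xi&\defeq(w\psi_2+\zeta r\xi_2)/\sqrt2,&
    z&\defeq(u\psi_2+\zeta rz_2)/\sqrt2.
  \end{alignat*}
  As \(D_2\subseteq D_e\), we have \(\tilde a^*a_2=0\) and \(\tilde a^*\psi_2=0\). So \(a^*a=(\tilde a^*\tilde a+a_2^*a_2)/2\), and~\eqref{eq:tilde_a} gives~\ref{T1} for \(k+1\). The vector \(a^*\psi\) is a linear combination of \(a_2^*\psi_2\) and \(\tilde a^*\tilde a\xi_2\), which are both orthogonal to~\(\Hils_0\). The other conditions in~\ref{T2} hold by construction.

  We now use \(\Ex\zeta=\Ex\zeta^2=0\) and \(\Ex r^2=\Ex_2\norm{\psi_2}^2=1\). They show that \(\Ex\norm\psi^2\), \(\Ex\norm\xi^2\) and \(\Ex\norm z^2\) are at most~\(1\). For \((b,y)\in F\), they give
  \[
    \Ex\braket\xi{(bx-y)z}
    =\tfrac12\Ex\braket{w\psi_2}{(bx-y)u\psi_2}+\tfrac12\Ex\bigl[r^2\braket{\xi_2}{(bx-y)z_2}\bigr].
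  \]
  The first expectation on the right is within \((4k+8)\varepsilon\) of \(f(bx)\) by~\eqref{eq:transport2}, and the second is within \((4k+1)\varepsilon\) of it. This proves~\ref{T4} for \(k+1\). Finally,
  \[
    2\chi(a)z=\chi(\tilde a)u\psi_2+r\chi(a_2)z_2+\zeta r\chi(\tilde a)z_2+\bar\zeta\chi(a_2)u\psi_2.
  \]
  Averaging over~\(\zeta\) leaves three terms:
  \begin{multline*}
    \Ex\braket\psi{\chi(a)z}
    =\frac\alpha2\Ex\bigl[r\braket{\psi_2}{\chi(\tilde a)u\psi_2}\bigr]
    +\frac\alpha2\Ex\bigl[r^2\braket{\psi_2}{\chi(a_2)z_2}\bigr]\\
    +\frac\beta2\Ex\bigl[r^2\braket{\tilde a\xi_2}{\chi(\tilde a)z_2}\bigr].
  \end{multline*}
  By~\eqref{eq:transport1}, the first expectation on the right is within \(4\varepsilon\) of \(\Ex\braket{\psi_1}{\chi(a_1)z_1}\). So~\ref{T5} for both tests, \eqref{eq:gain} and~\eqref{eq:epsilon} yield
  \[
    \RE\Ex\braket\psi{\chi(a)z}
    \ge\frac{\alpha\gamma\sqrt k}8-2\varepsilon+\frac{\beta\gamma}4
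    =\frac{\gamma\sqrt{k+1}}8+\frac\gamma{8\sqrt{k+1}}-2\varepsilon
    \ge\frac{\gamma\sqrt{k+1}}8.
  \]
  In particular, \(0<\Ex\norm\psi^2\le1\). Dividing~\(\psi\) by \((\Ex\norm\psi^2)^{1/2}\) achieves~\ref{T3} and preserves the other conditions. So we have a test of level \(k+1\), and the induction is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{the:traceless}}]
  Let \(B\defeq A+\Comp(\Hils)\), which is a \(\Cst\)-subalgebra of~\(\Bound(\Hils)\). The sets
  \[
    \Sigma_T\defeq\{\varphi\in\Sigma:P_\varphi(T)\in B\},\qquad T\in\Bound(A),
  \]
  are closed by Lemma~\ref{lem:weak}. We claim that any finitely many of them, say for \(T_1,\dotsc,T_m\), have a common point. By the same lemma, the classes of the tuples \((P_\varphi(T_j))_{j=1}^m\) for \(\varphi\in\Sigma\) form a weakly compact, convex subset of \((\Bound(\Hils)/B)^m\). Suppose that it does not contain~\(0\). The Hahn--Banach Theorem gives bounded functionals~\(f_j\) that vanish on~\(B\) and satisfy
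  \[
    \RE\sum_{j=1}^mf_j(P_\varphi(T_j))\ge1\qquad\text{for all }\varphi\in\Sigma.
  \]
  Apply Proposition~\ref{pro:amplify} with \(\gamma=1/(4m)\) to the pairs \((T_j,f_j)\) in turn, each time inside the hereditary subalgebra found before. If \(\varphi\in\Sigma\) is supported in the last subalgebra, then the sum has modulus at most~\(1/2\). This contradiction proves the claim.

  Since \(\Sigma\) is compact, some~\(\varphi\) lies in all the sets~\(\Sigma_T\). Let \(\theta\colon B\to B/\Comp(\Hils)\cong A\) be the quotient map. Then \(\theta\circ P_\varphi\) is a contractive two-sided retraction by~\eqref{eq:algebraic}. Lemma~\ref{lem:retraction} shows that \(A\) is self-injective.
\end{proof}

\section{Classification in the separable case}
\label{sec:separable}

\begin{theorem}
  \label{the:separable}
  For a non-zero, separable \(\Cst\)-algebra~\(A\), the following are equivalent:
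  \begin{enumerate}
  \item \label{the:separable1}%
    \(A\) is an injective left Banach \(A\)-module;
  \item \label{the:separable2}%
    \(A\) is unital and has a contractive two-sided retraction;
  \item \label{the:separable3}%
    \(A\) is a finite direct sum of simple, unital \(\Cst\)-algebras, each of which is a matrix algebra or has no tracial state.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Theorem~\ref{the:traceless} and Lemma~\ref{lem:sums} show that \ref{the:separable3} implies~\ref{the:separable2}. By Lemma~\ref{lem:retraction}, \ref{the:separable2} implies~\ref{the:separable1}. Assume~\ref{the:separable1}. Then \(A\) is unital and has a retraction. By Corollary~\ref{cor:obstruction}, each closed ideal in~\(A\) is a direct summand. So all open subsets of the primitive ideal space are closed. This space is compact and~\(T_0\), hence finite and discrete. Thus \(A\) is a finite direct sum of simple, unital algebras. Each summand has a retraction by Lemma~\ref{lem:sums}. If it has a tracial state, then it has finite dimension by Corollary~\ref{cor:obstruction}.
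\end{proof}

Separability is needed for the implication from \ref{the:separable1} to~\ref{the:separable3}, since commutative \(\textup{AW}^*\)-algebras are self-injective. We do not classify the non-separable self-injective \(\Cst\)-algebras. The next example shows that such a classification would have to include some exotic algebras.

\begin{example}
  Building on work of Koszmider~\cite{Koszmider}, Plebanek~\cite{Plebanek} constructed an infinite, connected, compact space~\(K\) such that each bounded operator on \(\textup C(K)\) is of the form \(R_g+W\) with \(g\in\textup C(K)\) and \(W\) weakly compact. This decomposition is unique because \(K\) has no isolated points. The weakly compact operators form a closed ideal. So \(R_g+W\mapsto g\) is a retraction. Thus \(\textup C(K)\) is self-injective, although it has no non-trivial projections.
\end{example}

\section{Left ideals and cohomology}
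\label{sec:applications}

\subsection{Complemented left ideals}

\begin{corollary}
  \label{cor:left_ideals}
  Let \(A\) be a separable, simple, unital \(\Cst\)-algebra without tracial states. A closed left ideal \(L\subseteq A\) is a complemented Banach subspace if and only if \(L=Ap\) for a projection \(p\in A\). If \(A\) acts irreducibly on~\(\Hils\) and \(\eta\in\Hils\) is a unit vector, then the surjection \(A\to\Hils\), \(a\mapsto a\eta\), has no bounded linear section.
\end{corollary}

\begin{proof}
  The ideal~\(Ap\) is the range of the projection~\(R_p\). Let \(L\) be complemented and not of this form. Let \(k\) be strictly positive in \(L\cap L^*\). Then \(L=\overline{Ak}\), and \(0\) is not isolated in the spectrum of~\(k\). Choose positive elements \(g_n\in\Cst(k)\) of norm~\(1\) whose supports in the spectrum are disjoint and tend to~\(0\). For \(N\subseteq\mathbb N\) and \(y\in L\), the series \(\sum_{n\in N}yg_n\) converges in norm. This defines uncountably many contractive module maps \(L\to A\) at mutual distance at least~\(1\). By Theorem~\ref{the:traceless}, each extends to a module map on~\(A\), that is, to some~\(R_b\). This is impossible because \(A\) is separable.

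  A bounded linear section for \(a\mapsto a\eta\) would make its kernel complemented, hence equal to some~\(Ap\). This kernel is a maximal left ideal, so \(1-p\) would act on~\(\Hils\) as a projection of rank one. But \(A\cap\Comp(\Hils)=0\).
\end{proof}

\subsection{Hochschild cocycles}

Sakai~\cite{Sakai} proved that derivations of simple, unital \(\Cst\)-algebras are inner. For von Neumann algebras, the vanishing of the higher bounded Hochschild cohomology is the subject of the recent preprint~\cite{OpenAI}. A two-sided retraction gives primitives in all degrees by the same device as the projection of Christensen and Sinclair. For a bounded homomorphism \(\sigma\colon A\to A\), let \(A_\sigma\) be~\(A\) with the bimodule structure \(a\cdot y\cdot b\defeq ay\sigma(b)\).

\begin{corollary}
  Let \(A\) be a simple, unital \(\Cst\)-algebra without tracial states, \(\sigma\colon A\to A\) a bounded homomorphism, and \(n\ge1\). Each bounded Hochschild cocycle \(\Phi\colon A^n\to A_\sigma\) is the coboundary of a cochain~\(\Psi\) with \(\norm\Psi\le\norm\Phi\), which depends linearly on~\(\Phi\).
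\end{corollary}

\begin{proof}
  Let \(P\) be as in Theorem~\ref{the:traceless} and put \(\Psi(a_2,\dotsc,a_n)\defeq P(\Phi(\,\cdot\,,a_2,\dotsc,a_n))\). The cocycle identity reads
  \begin{multline*}
    a\Phi(a_1,\dotsc,a_n)=\Phi(aa_1,a_2,\dotsc,a_n)
    +\sum_{i=1}^{n-1}(-1)^i\Phi(a,a_1,\dotsc,a_ia_{i+1},\dotsc,a_n)\\
    +(-1)^n\Phi(a,a_1,\dotsc,a_{n-1})\sigma(a_n).
  \end{multline*}
  View both sides as functions of~\(a\) and apply~\(P\). The left side becomes \(\Phi(a_1,\dotsc,a_n)\). The right side becomes the coboundary of~\(\Psi\) at \((a_1,\dotsc,a_n)\).
\end{proof}

\end{document}
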